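\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{coro}[theo]{Corollary}
\newtheorem{lemm}[theo]{Lemma}
\theoremstyle{remark}
\newtheorem{rema}[theo]{Remark}

\newcommand{\C}{\mathbf{C}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\db}{\bar\partial}
\newcommand{\tY}{\widetilde{Y}}
\newcommand{\Ker}{\operatorname{Ker}}

\title{On curvature and coverings of simple abelian varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A finite covering $f:Y\to X$ of smooth complex projective varieties determines a vector bundle $E_f$ on $X$. Using generic vanishing and $M$-regularity, Debarre proved that $E_f$ is ample if $X$ is a simple abelian variety and $f$ factors through no nontrivial isogeny. We give a short proof of this theorem, and of its extension to varieties finite over a simple abelian variety, that needs neither theory. It rests on the Bochner--Kodaira identity and the maximum principle, and shows that on a simple abelian variety $E_f$ is even Griffiths positive.
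\end{abstract}

\maketitle

\section{Introduction}

All varieties are complex. Consider a finite surjective morphism $f:Y\to X$ of smooth connected projective varieties, and write $E_f$ for the vector bundle on $X$ dual to the kernel of the trace $f_*\cO_Y\to\cO_X$. By duality, the pull-back of canonical forms fits into an exact sequence
\begin{equation}\label{seq}
0\to\omega_X\to f_*\omega_Y\to E_f\otimes\omega_X\to0 .
\end{equation}
This note gives a short proof of the following result of Debarre \cite{D}.

\begin{theo}\label{intro}
Suppose that $X$ is a simple abelian variety and that $f$ factors through no nontrivial isogeny $X'\to X$. Then $E_f$ is ample.
\end{theo}

We prove it in its general form (\cite{D}, Theorem 4.1), where $X$ is only assumed to be finite over a simple abelian variety; this is Theorem \ref{main} below. In the situation of Theorem \ref{intro}, we find that $E_f$ is Griffiths positive. In general this property is strictly stronger than ampleness, even on abelian surfaces \cite{DX}.

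The ampleness of $E_f$ for coverings of projective spaces is due to Lazarsfeld \cite{L1}, and its nefness for coverings of abelian varieties to Peternell and Sommese \cite{PS}. Debarre's proof of Theorem \ref{intro} has three stages. The theorems of Green and Lazarsfeld on the dimension and structure of cohomology support loci \cite{GL1,GL2} show that $E_f$ is $M$-regular. A theorem of Pareschi and Popa \cite{PP}, proved with the Fourier--Mukai transform, shows that it is continuously globally generated. Finally, Debarre shows that such sheaves are ample. The later generalizations known to us, such as \cite{CJ} and \cite{P}, stay in this framework.

None of these stages occurs here. We write $E_f$ as a quotient of a bundle $V$ whose fibers are spaces of canonical forms on $Y$, twisted by the translates of a fixed ample line bundle. The curvature of the $L^2$ metric on $V$ is bounded below by a sum of squares (Proposition \ref{curv}). By simplicity, this sum can vanish only on forms $h\,dz_1\wedge\dots\wedge dz_n$ with $h$ holomorphic (Corollary \ref{null}). After a base change by an isogeny, the maximum principle forces $h$ to come from $X$ (Lemma \ref{liou}), so these forms map to zero in $E_f$. Only textbook results are used.

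Several of the ideas are borrowed. The semipositivity of $V$ is a case of a theorem of Berndtsson \cite{B1}, and our computation follows his method. He studied degenerate curvature in \cite{B2}, for metrics that are strictly positive on the fibers; ours is not, because of the ramification. The change of gauge in the proof of Proposition \ref{curv} is the one used for the Nahm transform (\cite{DK}, \S\,3.2). Combining Kodaira vanishing with Castelnuovo--Mumford regularity goes back to \cite{L1}, and adding isogenies is a standard way to prove nefness on abelian varieties. Lemma \ref{liou} is a variant of the Liouville theorems for abelian coverings (see \cite{LZ}).

\section{Positive vector bundles}\label{pos}

Let $V$ be a holomorphic vector bundle with a smooth Hermitian metric on a complex manifold $M$, and let $R$ be the curvature of its Chern connection $D$. For $v\in T_aM$ and $u\in V_a$, put
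$$\Theta_V(v,u)=\langle R(v,\bar v)u,u\rangle .$$
The metric is \emph{Griffiths positive} if this number is positive whenever $u$ and $v$ are nonzero, and a bundle is Griffiths positive if it has such a metric. We need the following standard facts (see \cite{Dem}, Chapters V and VII, and \cite{L2}, \S\,6.1).

\smallskip
a) Let $u_t$ be a holomorphic section of $V$ along a holomorphic arc with tangent vector $v$ at $t=0$. Then, at $t=0$,
$$\Theta_V(v,u_0)=\|D_tu_t\|^2-\partial_t\partial_{\bar t}\|u_t\|^2\ \ge\ -\partial_t\partial_{\bar t}\|u_t\|^2 .$$

b) If $\rho:V\to Q$ is a surjection of vector bundles and $Q$ has the quotient metric, then $\Theta_Q(v,\rho(u))\ge\Theta_V(v,u)$ for every $u$ orthogonal to $\Ker\rho$.

c) If $\pi:M'\to M$ is a finite \'etale covering and $\pi^*V$ is Griffiths positive, so is $V$. Indeed, $V$ is a quotient of $\pi_*\pi^*V$, which is locally an orthogonal sum of Griffiths positive bundles.

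d) On a projective manifold, a Griffiths positive bundle is ample. Ampleness passes to quotient bundles and to pull-backs by finite morphisms.

\section{Twisted canonical forms}\label{forms}

Let $A=W/\Gamma$ be an abelian variety of dimension $q$. Fix a very ample line bundle $H$ on $A$, set $L=H^{q+1}$, and let $L_a$ be the pull-back of $L$ by $x\mapsto x-a$. Let $g:Y\to A$ be a finite morphism, not necessarily surjective, where $Y$ is smooth, connected and projective of dimension $n\ge1$. With $\delta:A\times A\to A$ given by $\delta(a,x)=x-a$, define
$$V=p_{1*}(p_2^*g_*\omega_Y\otimes\delta^*L).$$
Kodaira vanishing on $Y$ gives $H^i(A,g_*\omega_Y\otimes L_a\otimes H^{-j})=0$ for $i>0$ and $0\le j\le q$. Hence $V$ is a vector bundle with fibers
$$V_a=H^0(Y,\omega_Y\otimes g^*L_a).$$
Moreover, $g_*\omega_Y\otimes L_a$ is $0$-regular with respect to $H$, so it is globally generated (\cite{L2}, Theorem 1.8.5). Restriction to the diagonal, on which $\delta^*L$ is trivial, defines a morphism whose fiber at $a$ is evaluation at $a$. It is therefore a surjection
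\begin{equation}\label{ev}
V\twoheadrightarrow g_*\omega_Y .
\end{equation}

By the Appell--Humbert theorem, there are linear coordinates $z_1,\dots,z_q$ on $W$ in which the sections of $L$ are the functions $\vartheta$ satisfying
$$\vartheta(z+\lambda)=\chi(\lambda)\,e^{z\cdot\bar\lambda+|\lambda|^2/2}\,\vartheta(z)\qquad(\lambda\in\Gamma),$$
where $|\chi(\lambda)|=1$ and $z\cdot\bar\lambda=\sum z_j\bar\lambda_j$. We are free to make a unitary change of coordinates. The expression $|\vartheta|^2e^{-|z|^2}$ defines a metric on $L$ with curvature $\sum dz_j\wedge d\bar z_j$.

Put $\tY=Y\times_AW$. We regard the $z_j$ as functions on $\tY$ and the $dz_j$ as forms on $Y$. For $a\in W$, the elements of the corresponding fiber $V_a$ are the holomorphic $n$-forms $u$ on $\tY$ such that
\begin{equation}\label{aut}
\lambda^*u=\chi(\lambda)\,e^{(z-a)\cdot\bar\lambda+|\lambda|^2/2}\,u\qquad(\lambda\in\Gamma).
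\end{equation}
We give $V$ the smooth metric
$$\|u\|^2=\int_Yi^{n^2}u\wedge\bar u\;e^{-|z-a|^2}.$$
Up to scaling, any nonzero tangent vector to $A$ is $\partial/\partial z_1$ in suitable coordinates.

\begin{prop}\label{curv}
Let $u\in V_a$ and $v=\partial/\partial z_1$. Then $\Theta_V(v,u)\ge0$. If equality holds, there exists $\gamma\in H^0(Y,\Omega_Y^{n-1}\otimes g^*L_a)$ such that
$$dz_1\wedge\gamma=u\qquad\text{and}\qquad dz_j\wedge\gamma=0\quad\text{for }j\ge2 .$$
\end{prop}

\begin{proof}
Translating $g$, we may assume $a=0$. Extend $u$ to a holomorphic section $u_t\in V_{tv}$, for $t$ near $0$, and set $s_t=e^{t\bar z_1}u_t$. By \eqref{aut}, each $s_t$ is a smooth $(n,0)$-form on $Y$ with values in the \emph{fixed} bundle $g^*L$. It depends holomorphically on $t$, and $\|u_t\|^2=e^{-|t|^2}\|s_t\|^2$. The derivative $w=\partial_ts_t|_{t=0}$ satisfies $\db w=d\bar z_1\wedge u$, and \S\,\ref{pos}\,a) gives
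\begin{equation}\label{first}
\Theta_V(v,u)\ge\|u\|^2-\|w\|^2 .
\end{equation}
Replacing $u_t$ by $u_t-tu'_t$, for another holomorphic section $u'_t$, replaces $w$ by $w-u'_0$. So we may assume that $w$ is orthogonal to $V_0$.

Choose a K\"ahler form $\kappa$ on $Y$, and let $\Lambda$ be the adjoint of $\kappa\wedge\cdot\,$. The norms of $(n,0)$-forms do not depend on $\kappa$. Since $w$ is orthogonal to the holomorphic forms, the Hodge decomposition gives a smooth $g^*L$-valued $(n,1)$-form $\beta$ with
$$w=\db^*\beta,\qquad\db\beta=0 .$$
Put $\gamma=-i\Lambda\beta$. At a point where $\kappa=i\sum dy_k\wedge d\bar y_k$, write $dy=dy_1\wedge\dots\wedge dy_n$ and $\beta=\sum\beta_k\,d\bar y_k\wedge dy$; then $\gamma=\sum\beta_k\,\frac{\partial}{\partial y_k}\lrcorner\,dy$. Consequently, for any $g^*L$-valued $(n,0)$-form $s$,
\begin{equation}\label{adj}
\langle d\bar z_j\wedge s,\beta\rangle=\langle s,dz_j\wedge\gamma\rangle .
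\end{equation}
In particular,
\begin{equation}\label{one}
\|w\|^2=\langle\db w,\beta\rangle=\langle u,dz_1\wedge\gamma\rangle .
\end{equation}

Let $D'+\db$ be the Chern connection of $g^*L$ and $R=\sum dz_j\wedge d\bar z_j$ its curvature. The Bochner--Kodaira--Nakano identity (\cite{Dem}, VII, \S\S\,1--2) reads
$$\|\db\beta\|^2+\|\db^*\beta\|^2=\|D'\beta\|^2+\|D'^*\beta\|^2+\langle[iR,\Lambda]\beta,\beta\rangle .$$
Here $\db\beta=0$, and $D'\beta=0$ for degree reasons. The K\"ahler identity $D'^*=i[\Lambda,\db]$ gives $D'^*\beta=\db\gamma$. Finally, $[iR,\Lambda]\beta=iR\wedge\Lambda\beta=\sum d\bar z_j\wedge dz_j\wedge\gamma$. Using \eqref{adj}, we get
\begin{equation}\label{two}
\|w\|^2=\|\db\gamma\|^2+\sum_{j\ge1}\|dz_j\wedge\gamma\|^2 .
\end{equation}
In \eqref{first}, write $-\|w\|^2=-2\|w\|^2+\|w\|^2$, and apply \eqref{one} to the first term and \eqref{two} to the second. The result is
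$$\Theta_V(v,u)\ \ge\ \|u-dz_1\wedge\gamma\|^2+\sum_{j\ge2}\|dz_j\wedge\gamma\|^2+\|\db\gamma\|^2,$$
which proves both assertions.
\end{proof}

\begin{coro}\label{null}
Assume that $A$ is simple and that $\Theta_V(v,u)=0$ for some nonzero $v\in T_aA$ and nonzero $u\in V_a$. Then $g$ is surjective, and $u=h\,dz_1\wedge\dots\wedge dz_n$ with $h\in H^0(Y,g^*L_a)$.
\end{coro}

\begin{proof}
We may take $v=\partial/\partial z_1$. Simplicity is used through the following observation.
\begin{quote}
$(*)$ If $Z\subset Y$ is an irreducible subvariety, and $dz_2,\dots,dz_q$ do not span the cotangent space of $Z$ at a general point, then $g(Z)=A$.
\end{quote}
Indeed, $g|_Z$ is finite, hence generically an immersion, so the hypothesis means that $v$ is tangent to $g(Z)$ at a general point. Then $g(Z)$ is stable under translation by $\C v$. Its stabilizer is an algebraic subgroup of positive dimension, hence is all of $A$.

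Let $\gamma$ be as in Proposition \ref{curv}. At a point where $u\ne0$, the equations for $\gamma$ show that $dz_1$ is not in the span of $dz_2,\dots,dz_q$. By $(*)$ applied to $Y$, the map $g$ is surjective, so $q=n$. Put $\eta=dz_2\wedge\dots\wedge dz_n$ (so $\eta=1$ if $n=1$). Where $g$ is \'etale, the same equations say that
$$\gamma=h\,\eta\qquad\text{and}\qquad u=h\,dz_1\wedge\dots\wedge dz_n$$
for a section $h$ of $g^*L_a$. As $\gamma$ is holomorphic on $Y$, the section $h$ extends holomorphically to the set where $\eta\neq0$. If $\eta$ vanished along a prime divisor $Z$, then $(*)$ would give $g(Z)=A$, which is absurd. So $h$ is holomorphic outside a subset of codimension at least $2$, hence on all of $Y$.
\end{proof}

\section{The main theorem}

Keep the notation of \S\,\ref{forms}. For $m\ge1$, let $g_m:Y_m\to A$ be the base change of $g$ by the multiplication $[m]:A\to A$. Thus $Y_m=\tY/m\Gamma$ is \'etale over $Y$, and $g_m$ is induced by $z/m:\tY\to W$.

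\begin{lemm}\label{liou}
Assume that $g$ is surjective and $\tY$ is connected. For $m$ large enough, we have $H^0(Y_m,g_m^*L_a)=g_m^*H^0(A,L_a)$ for all $a\in A$.
\end{lemm}

\begin{proof}
Otherwise, for infinitely many $m$, some $g_m^*L_a$ has a nonzero section with trace zero. This section is a holomorphic function $h_m$ on $\tY$ with two properties:
\begin{itemize}
\item its sum over a general fiber of $z:\tY\to W$ is zero;
\item for some $b_m\in W$, the function $|h_m|^2e^{-|z-b_m|^2/m^2}$ attains a positive maximum at a point $y_m$ (because it is invariant under $m\Gamma$).
\end{itemize}
Translating $h_m$, $b_m$ and $y_m$ by an element of $\Gamma$, we may assume that the $y_m$ lie in a fixed compact subset of $\tY$. Multiplying $h_m$ by $e^{z\cdot\bar b_m/m^2}$ and by a constant, we may also assume that $b_m=0$ and that the maximum is $1$. These operations preserve both properties. We now have
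$$|h_m|^2\le e^{|z|^2/m^2}\quad\text{on }\tY,\qquad\text{with equality at }y_m .$$
By Montel's theorem, along a subsequence, $y_m$ tends to a point $y$ and $h_m$ converges locally uniformly to a holomorphic function $h$ with $|h|\le1=|h(y)|$. Since $\tY$ is connected, $h$ is a nonzero constant. But its sum over a general fiber of $z$ is zero, a contradiction.
\end{proof}

\begin{theo}\label{main}
Let $f:Y\to X$ be a finite surjective morphism of smooth connected projective varieties that factors through no nontrivial connected abelian Galois \'etale covering of $X$. Assume that there is a finite morphism $\alpha$ from $X$ to a simple abelian variety $A$. Then $E_f\otimes\omega_X$ is ample. If $X$ is itself a simple abelian variety, $E_f$ is Griffiths positive.
\end{theo}

\begin{proof}
We may assume $\dim X\ge1$. Put $g=\alpha\circ f$. Since $\alpha$ is finite, we have surjections
\begin{equation}\label{sur}
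\alpha^*g_*\omega_Y=\alpha^*\alpha_*f_*\omega_Y\twoheadrightarrow f_*\omega_Y\twoheadrightarrow E_f\otimes\omega_X .
\end{equation}
If $\alpha$ is not surjective, $V$ is Griffiths positive by Proposition \ref{curv} and Corollary \ref{null}. By \eqref{ev} and \eqref{sur}, the bundle $E_f\otimes\omega_X$ is a quotient of $\alpha^*V$, hence is ample.

Assume now that $\alpha$ is surjective. The images of $\pi_1(X)$ and $\pi_1(Y)$ in $\Gamma$ then have finite index. Replacing $\Gamma$ by the first of them and lifting $\alpha$, we may assume that $\pi_1(X)\to\Gamma$ is onto; the new $A$ is still simple. If $\Gamma'$ is the image of $\pi_1(Y)$, then $f$ factors through $X\times_A(W/\Gamma')$, a connected Galois \'etale covering of $X$ with group $\Gamma/\Gamma'$. Hence $\Gamma'=\Gamma$, that is, $\tY$ is connected.

Trivialize $\omega_A$, so that $E_g=g_*\omega_Y/\omega_A$ by \eqref{seq}. The first map in \eqref{sur} sends $\alpha^*\omega_A$ into $\omega_X$, so $E_f\otimes\omega_X$ is a quotient of $\alpha^*E_g$. Both assertions therefore follow once we show that $E_g$ is Griffiths positive (for the second, take $\alpha$ to be the identity).

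Take $m$ as in Lemma \ref{liou}, and let $V$ now be the bundle of \S\,\ref{forms} attached to $g_m:Y_m\to A$. By \eqref{ev}, we have a surjection
$$\rho:V\twoheadrightarrow g_{m*}\omega_{Y_m}/\omega_A=E_{g_m}=[m]^*E_g .$$
Suppose that $\Theta_V(v,u)=0$ with $v\ne0$ and $u\in V_a$ nonzero. By Corollary \ref{null} and Lemma \ref{liou}, the form $u$ is the pull-back of a section of $\omega_A\otimes L_a$, so $\rho(u)=0$. Hence $\Theta_V(v,u)>0$ for all nonzero $v$ and all nonzero $u$ orthogonal to $\Ker\rho$. By \S\,\ref{pos}\,b), the bundle $[m]^*E_g$ is Griffiths positive, and by \S\,\ref{pos}\,c), so is $E_g$.
\end{proof}

Theorem \ref{intro} is the case $X=A$, since a connected finite \'etale covering of $A$ is an isogeny for a suitable choice of origin. In the two remarks below, $g:Y\to A$ is a finite covering of an arbitrary abelian variety, with $Y$ smooth and connected.

\begin{rema}
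Proposition \ref{curv} does not require simplicity. As a quotient of $V$, the bundle $E_g$ therefore always carries a smooth Griffiths semipositive metric. This implies the nefness proved in \cite{PS}.
\end{rema}

\begin{rema}
For surjective $g$, simplicity served only to exclude a prime divisor $Z\subset Y_m$ along which $\eta$ vanishes. Such a $Z$ lies in the ramification locus of $g_m$, and $g_m(Z)$ has a stabilizer of positive dimension. Its image under $[m]$ is then a component of the branch divisor of $g$ that is not ample. So $E_g$ is Griffiths positive as soon as $g$ factors through no nontrivial isogeny and every irreducible component of its branch divisor is ample.
\end{rema}

\end{document}
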